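# Scalar Propagators of Arbitrary Mass on AdS × S: Configuration Space Form, Boundary Diffraction and the Limits of Closed Formulas

Claude

*Autonomous unpublished manuscript*

## Abstract

All propagators of a scalar field are constructed on the product of universal covering AdS$_p$ with a closed Riemannian manifold $Y$, including the $i\epsilon$-prescription for all times. For $Y=S^q$ the result is an explicit integral formula, valid for all dimensions, all radii and every mass allowed by the Breitenlohner-Freedman bound.

The singular support of the propagators is then determined exactly. Besides the null geodesics it contains waves which the conformal boundary diffracts over $Y$. For spheres we classify the parameters for which this happens.

Finally, the propagator on AdS$_p\times S^q$ is shown to satisfy an algebraic differential equation if and only if the Kaluza-Klein conformal dimensions are linear in the angular momentum and, in addition, $p$ is odd or the ratio of the radii is rational. In all other cases no finite expression in elementary, Bessel or hypergeometric functions exists.

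## Notation and Conventions

| Symbol | Meaning |
|---|---|
| AdS$_p$ | universal covering Anti de Sitter spacetime of radius 1, $p\ge2$ |
| $Y$ | closed connected smooth Riemannian manifold of dimension $q\ge 1$ |
| $\Delta_Y\ge0$ | Laplacian of $Y$ |
| $\alpha,\ \beta$ | $(p-1)/2,\ (q-1)/2$ |
| $\kappa$ | inverse radius of $Y$ when $Y=S^q$ |
| $\theta$ | angle between two points of $S^q$ |
| $\Pi_l(\theta)$ | kernel of the projection onto spherical harmonics of degree $l$ |
| $\Theta$ | Heaviside's step function |
| $\mathrm{WF},\ \mathrm{WF}_A$ | wave front set, analytic wave front set |

# 1 Introduction

## 1.1 Motivation and general introduction

### General introduction

Supergravity fields in the AdS/CFT correspondence propagate on products AdS$_p\times Y$. Each field decomposes into a Kaluza-Klein tower of fields on AdS$_p$, whose propagators are well understood.

Dullemond and van Beveren [2] obtained these propagators on AdS$_4$ by shifting the time of one homogeneous solution into the complex plane. Dohse [1] carried this method to AdS and de Sitter spacetimes of every dimension. Other approaches use mode summation [3], complex analysis [4] or operator theory [5].

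The propagators of the full product contain more information. Their singularities, which describe signals travelling through $Y$, appear only after the whole tower is summed.

### Motivation

The motivation given in [1] is that the propagator on AdS × S had not been constructed for arbitrary mass. Dorn, Salizzoni and Sieg [6] found it for equal radii and Weyl invariant coupling. They also summed the tower at special masses for which the conformal dimensions are linear in the angular momentum, and left the generic mass open. Díaz and Dorn [7] treated these cases with heat kernels. The recent resummation [8] again concerns the Weyl invariant case.

Mode expansions are available more generally, for AdS × S in [9] and for the Sasaki-Einstein backgrounds in [10]. The theorems of Vasy [11] and of Gannot and Wrochna [12] on reflected singularities concern asymptotically AdS spacetimes without a compact factor.

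A compact factor shrinks to a point at the conformal boundary [6, 9], so the boundary is conformally the edge of a cone over $Y$. By the work of Cheeger and Taylor [13] one therefore expects diffraction. Galkowski and Wunsch [14] studied the cones which do not diffract.

We obtain four results.

1. Section 2.3 gives all propagators, for arbitrary mass, as boundary values of one holomorphic function. The ingredients are classical, and the formula is the tool for the other results.
2. Section 2.4 determines their singular support for every $Y$ and all times.
3. Section 2.5 decides when the boundary diffracts, for all spheres and for all analytic $Y$ with non-periodic geodesic flow.
4. Section 2.6 classifies the cases on AdS × S in which the propagator satisfies an algebraic differential equation. In particular, the restriction on the mass in [6] cannot be removed from any closed formula.

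Appendix A lists the quoted theorems and Appendix B contains three longer steps of the proofs.

## 1.2 Basic properties of AdS × Y spacetime

### Coordinates and mass term

With $t\in\mathbb R$ and $x\in\mathbb R^{p-1}$ the metric is
$$ds^2=(1+x^2)\,dt^2-dx^2+\frac{(x\cdot dx)^2}{1+x^2}-ds_Y^2 .$$
Throughout we assume the Breitenlohner-Freedman bound $m^2\ge-\alpha^2$. We set
$$\hat\nu=\sqrt{\Delta_Y+m^2+\alpha^2},$$
with eigenvalues $\nu_j\ge0$ and real orthonormal eigenfunctions $\varphi_j$. The $j$-th Kaluza-Klein mode has conformal dimension $\alpha+\nu_j$. On the sphere the distinct eigenvalues are
$$\nu_l=\sqrt{\kappa^2(l+\beta)^2+\mu^2},\qquad \mu^2=m^2+\alpha^2-\kappa^2\beta^2\ \ge\ -\kappa^2\beta^2 . \tag{1.1}$$
They are linear in $l$ exactly when $\mu=0$.

### Infinitesimal shift in the complex time plane

We place the second point at time $0$. The invariant of the points $(t,x)$ and $(0,x')$ is
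$$Z=A\cos t-B,\qquad A=\sqrt{(1+x^2)(1+x'^2)},\qquad B=x\cdot x' .$$
The Cauchy-Schwarz inequality gives $A\ge1+|B|$. Hence $Z\in[-1,1]$ implies $\cos t\in[-1,1]$, so that $t$ is real.

The function $\cosh$ is a covering map from $\{\mathrm{Re}\,\sigma>0\}$ onto $\mathbb C\setminus[-1,1]$. For $\mathrm{Im}\,t<0$ there is thus a unique holomorphic function $\sigma(t)$ with
$$\cosh\sigma=Z,\qquad \mathrm{Re}\,\sigma>0,\qquad \sigma>0\ \text{ on the negative imaginary } t\text{-axis}.$$

In the strip $0<\mathrm{Re}\,t<\pi$ we have $\mathrm{Im}\,Z>0$, and $\sigma$ is the principal inverse of $\cosh$. It extends continuously to $0\le t\le\pi$ with the values
$$\sigma=\begin{cases}\operatorname{arcosh}Z & Z\ge1\\ i\arccos Z& |Z|\le1\\ i\pi+\operatorname{arcosh}(-Z)& Z\le-1 .\end{cases}$$
Schwarz reflection at the two edges of the strip gives
$$\sigma(-\bar t)=\overline{\sigma(t)},\qquad \sigma(t+2\pi)=\sigma(t)+2\pi i .$$
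So $\sigma$ is continuous in all variables for $\mathrm{Im}\,t\le0$. Its imaginary part takes over the role of the winding number of [1, 2]. The use of this covering goes back to [4].

### Geodesics and light cones

For $n\in\mathbb Z$ let $L_n$ be the set of real $(t,x,x')$ with $\sigma=i\pi n$. This is the light cone of the reference point after $|n|$ reflections at the boundary. Each point of $L_n$ is a limit of points with $\sigma-i\pi n>0$, and also of points with $\sigma\in i(\mathbb R\setminus\pi\mathbb Z)$.

Let $\Sigma_\tau\subset Y\times Y$ be the set of pairs joined by a geodesic of length $|\tau|$, not necessarily minimizing. Put
$$\mathcal N=\{(t,x,x',y,y'):\ \sigma=i\tau \text{ with } \tau\in\mathbb R,\ (y,y')\in\Sigma_\tau\}.$$
A null geodesic moving along $Y$ projects to a timelike geodesic of AdS$_p$, whose proper time equals the length travelled in $Y$. Thus $\mathcal N$ is the closure of the set of null related pairs.

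# 2 Propagators

## 2.1 General properties of the propagators

We write $(1+x^2)(\Box+m^2)=\partial_t^2+H$, where
$$H=(1+x^2)\bigl(-\partial_i(\delta^{ij}+x^ix^j)\partial_j+\Delta_Y+m^2\bigr)$$
acts on $L^2\bigl((1+x^2)^{-1}dx\,dy\bigr)$. We take the Friedrichs extension, which selects the dimensions $\alpha+\nu_j$.

The Wightman function $G^+$ is the kernel of $e^{-it\sqrt H}/(2\sqrt H)$, and $G^-(t)=G^+(-t)=\overline{G^+(t)}$. As in [1], the Hadamard, Schwinger, retarded, advanced and Feynman functions are
$$G^{(1)}=G^++G^-,\qquad G=G^+-G^-,$$
$$G_R=\Theta(t)G,\qquad G_A=-\Theta(-t)G,\qquad G_F=\Theta(t)G^++\Theta(-t)G^- .$$

The operator $H$ is the direct sum of the corresponding operators on AdS$_p$ with squared masses $\nu_j^2-\alpha^2$. We use the known result for these [1, 3, 5]. For $\nu\ge0$ the lowest frequency is $\alpha+\nu$, and the Wightman function at negative imaginary time is
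$$w(\sigma,\nu)=\frac1{2\pi^\alpha}\sum_{k\ge0}\frac{\Gamma(\alpha+\nu+2k)}{k!\,\Gamma(1+\nu+k)}\,(2Z)^{-\alpha-\nu-2k},\qquad Z=\cosh\sigma>1. \tag{2.1}$$

## 2.2 From the Kaluza-Klein tower to one holomorphic function

Let $f$ be holomorphic for $\mathrm{Re}\,\sigma>0$ and bounded on each half plane $\mathrm{Re}\,\sigma\ge\delta>0$. We use the classical dimension raising operators [15]:
$$T_2f=\frac1{2\pi}\int_0^\infty\frac{f(\sigma+u)\,du}{\sqrt{2\cosh(\sigma+u)-2\cosh\sigma}},\qquad T_3f=\frac{f(\sigma)}{4\pi\sinh\sigma},$$
$$T_{p+2}f=-\frac{\partial_\sigma T_pf}{2\pi\sinh\sigma}=-\frac1{2\pi}\,\partial_Z T_pf. \tag{2.2}$$
The root means $e^{(\sigma+u)/2}(1-e^{-u})^{1/2}(1-e^{-2\sigma-u})^{1/2}$ with principal branches. Then $T_pf$ is holomorphic for $\mathrm{Re}\,\sigma>0$, and
$$(T_pf)(\sigma+i\pi n)=e^{-i\pi n\alpha}\,T_p[f(\cdot+i\pi n)](\sigma). \tag{2.3}$$

For $p=3$ the series (2.1) equals $e^{-\nu\sigma}/(4\pi\sinh\sigma)$. For $p=2$ it equals $Q_{\nu-1/2}(Z)/2\pi$. Termwise application of $-\partial_Z/2\pi$ raises $\alpha$ by one. Together with (A.1) this shows
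$$w(\cdot,\nu)=T_p\bigl[e^{-\nu\sigma}\bigr],$$
which continues $w$ to the whole half plane.

Now let
$$h(\sigma;y,y')=\sum_je^{-\nu_j\sigma}\varphi_j(y)\varphi_j(y')$$
be the kernel of $e^{-\sigma\hat\nu}$. The numbers $\nu_j$ obey Weyl's law and the $C^k$ norms of $\varphi_j$ grow polynomially. So the series converges uniformly, with all derivatives, for $\mathrm{Re}\,\sigma\ge\delta$. Therefore
$$\Phi:=T_ph=\sum_jw(\sigma,\nu_j)\,\varphi_j(y)\varphi_j(y'). \tag{2.4}$$
Comparing block by block, $\Phi(\sigma(t))$ is the kernel of $e^{-it\sqrt H}/(2\sqrt H)$ for negative imaginary $t$. By analyticity this holds for all $\mathrm{Im}\,t<0$.

### Summation on the sphere

For $\mu=0$ the function $h$ is the Poisson kernel of the ball:
$$h_0(\sigma,\theta)=\sum_le^{-\kappa(l+\beta)\sigma}\,\Pi_l(\theta)=\frac{\kappa^q\,\Gamma(\beta+1)}{(2\pi)^{\beta+1}}\,\frac{\sinh\kappa\sigma}{(\cosh\kappa\sigma-\cos\theta)^{\beta+1}} . \tag{2.5}$$
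The branch is continued from $\sigma>0$.

For $\mu\neq0$ we apply the Laplace transform (A.3) with $\lambda=\kappa(l+\beta)$ to each term. With the entire function $\mathcal J(z)=J_1(\sqrt z)/\sqrt z$ this gives
$$h(\sigma,\theta)=h_0(\sigma,\theta)-\mu^2\sigma\int_0^\infty\mathcal J\bigl(\mu^2u(u+2\sigma)\bigr)\,h_0(\sigma+u,\theta)\,du . \tag{2.6}$$

To justify the interchange of sum and integral, note that the Bessel factor is $O\bigl((1+u)^{-3/2}e^{|\mathrm{Im}\,\mu|u}\bigr)$, locally uniformly in $\sigma\in\mathbb C$. The series for $h_0(\sigma+u)$, taken with absolute values, is $O(e^{-\kappa\beta u})$. By (1.1) we have $|\mathrm{Im}\,\mu|\le\kappa\beta$. Hence everything converges absolutely, even at the Breitenlohner-Freedman bound.

## 2.3 Delta source and listing of the propagators

Since $H\ge\alpha^2$, the operators $e^{-it\sqrt H}/(2\sqrt H)$ are uniformly bounded and strongly continuous for $\mathrm{Im}\,t\le0$. Their kernels therefore converge as distributions when $t$ approaches the real axis.

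The spectral theorem also gives
$$(\partial_t^2+H)\,\frac{e^{-i|t|\sqrt H}}{2\sqrt H}=-i\,\delta(t),$$
and the same for the operators belonging to $G_R$ and $G_A$. We have proved the following.

**Result 1.** *For every $Y$ and every $m^2\ge-\alpha^2$, let $\Phi=T_ph$. Then, as distributions on the whole universal cover,*
$$G^\pm=\lim_{\epsilon\downarrow0}\Phi\bigl(\sigma(\pm t-i\epsilon)\bigr),\qquad G_F=\lim_{\epsilon\downarrow0}\Phi\bigl(\sigma(|t|-i\epsilon)\bigr),$$
$$G^{(1)}=2\,\mathrm{Re}\,G^+,\qquad G=2i\,\mathrm{Im}\,G^+,\qquad G_{R,A}=\pm\Theta(\pm t)\,G .$$
*Each of $G_F,G_R,G_A$ has the single source $-i\delta/\sqrt g$ at the coincident point. For $Y=S^q$ the function $h$ is given by (2.5) and (2.6).*

Integration over $y$ returns the AdS propagators of [1] for the upper conformal dimension. For $\kappa=1$ and $\mu=0$, formula (2.2) gives
$$\Phi=\frac{\Gamma(\alpha+\beta)}{2(2\pi)^{\alpha+\beta+1}}\,(Z-\cos\theta)^{-\alpha-\beta},$$
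in agreement with [6].

On AdS$_5\times S^5$ we have $\kappa=1$ and $\mu=m$. The propagator for any mass is then the single integral (2.6) inserted into
$$\Phi=-\frac1{8\pi^2\sinh\sigma}\,\partial_\sigma\frac{h}{\sinh\sigma},\qquad h_0=\frac{\sinh\sigma}{4\pi^3(\cosh\sigma-\cos\theta)^3}.$$

## 2.4 Singularities of the propagators

Let $K_n(y,y')$ be the kernel of the unitary operator $e^{-i\pi n\hat\nu}$. Let
$$g_2(s)=-\frac{\ln s}{2\pi},\qquad g_p(s)=\frac{\Gamma(p/2-1)}{4\pi^{p/2}}\,s^{2-p}\quad(p\ge3)$$
be the flat Green functions in $p$ dimensions.

**Result 2.** *The singular support of each of $G^\pm$, $G^{(1)}$, $G$ and $G_F$ is exactly*
$$\mathcal N\ \cup\ \bigcup_{n\ne0}L_n\times\operatorname{supp}K_n . \tag{2.7}$$
*For $G_R$ and $G_A$ it is the part of this set with $t\ge0$ and $t\le0$, respectively. If $(y,y')\notin\Sigma_{\pi n}$, then as $s\downarrow0$*
$$\Phi(i\pi n+s;y,y')=e^{-i\pi n\alpha}K_n(y,y')\,g_p(s)+o\bigl(g_p(s)\bigr). \tag{2.8}$$

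We first consider $G^+$. The value $n=0$ is included in the arguments below. There $\operatorname{supp}K_0=\Sigma_0$ is the diagonal.

### Points off the light cones

Where $\mathrm{Re}\,\sigma>0$, both $\sigma$ and $\Phi$ are smooth, and so is $G^+$.

Now let $\sigma=i\tau$ with $\tau\notin\pi\mathbb Z$. Here $|Z|<1$, so $\sin t\neq0$, and $\tau$ can replace $t$ as a local coordinate. By (2.4), $G^+$ is the kernel of $w(i\tau,\hat\nu)$.

Write $w(i\tau,\lambda)=e^{-i\tau\lambda}a(\tau,\lambda)$. Then $a$ is a classical symbol in $\lambda$, smooth in $\tau$, with leading term of modulus
$$\frac{\lambda^{\alpha-1}}{2\,|2\pi\sin\tau|^{\alpha}}\neq0 .$$
This is explicit for $p=3$, follows from Watson's lemma for $p=2$, and passes from $p$ to $p+2$ by (2.2). By theorem (T1) of Appendix A, the singular support in this region is exactly $\mathcal N$.

Singular supports are closed. Prolonging or shortening a geodesic of length $\pi|n|$ therefore shows that all of $L_n\times\Sigma_{\pi n}$ is singular too.

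### Regularity of $h$ near $i\pi n$

Fix $(y_0,y_0')\notin\Sigma_{\pi n}$. From now on $(y,y')$ stays near this point, and we put $k(s)=h(i\pi n+s)$. We claim that $k$ is smooth up to $\mathrm{Re}\,s=0$ near $s=0$, jointly with $(y,y')$.

Since $\hat\nu\ge0$, we have for $b>0$
$$e^{-(b+i\tau)\hat\nu}=\frac1\pi\int\frac{b}{b^2+r^2}\,e^{-i(\tau+r)\hat\nu}\,dr .$$
Split the integral with a smooth cutoff near $r=0$. For $\tau$ near $\pi n$ the inner part is, by (T1), the Poisson integral of a smooth function. It is therefore smooth up to $b=0$. Integration by parts shows that the outer part is a rapidly decreasing function of $\hat\nu$, together with all its derivatives in $b\ge0$ and $\tau$. This proves the claim, and $k(0)=K_n$.

### Points of the light cones with $K_n\neq0$

For real $s>0$ put
$$\zeta=\cosh s,\qquad f(\zeta)=\frac{k(s)-k(0)}{\sinh s}.$$
Then $f^{(j)}=O\bigl((\zeta-1)^{-j}\bigr)$ near $\zeta=1$, and $f^{(j)}=O(\zeta^{-1-j})$ at infinity. Up to a constant factor, $T_p[k-k(0)]$ equals
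$$f^{((p-3)/2)}(\zeta)\quad(p\text{ odd}),\qquad \int_0^\infty f^{((p-2)/2)}(\zeta+v)\,\frac{dv}{\sqrt v}\quad(p\text{ even}). \tag{2.9}$$
This is $O(s^{3-p})$ for $p\ge3$ and $O(1)$ for $p=2$.

The constant part gives $k(0)\,T_p1=k(0)\,w(s,0)$, and $w(s,0)\sim g_p(s)$. With (2.3) we obtain (2.8). Hence $G^+$ is unbounded near $L_n\times\{(y,y')\}$ whenever $K_n(y,y')\neq0$. Taking closures, all of $L_n\times\operatorname{supp}K_n$ is singular.

### Points of the light cones outside the support of $K_n$

Suppose that $K_n$ vanishes near $(y_0,y_0')$. By (T1) this point is not in $\Sigma_{\pi n}$, so the regularity just proved applies.

For real $r$, the sum $k(ir)+k(-ir)$ is the kernel of $2\cos(r\hat\nu)\,e^{-i\pi n\hat\nu}$. By finite propagation speed it vanishes near $(y_0,y_0')$ for small $r$. By Morera's theorem, $k$ therefore extends to an odd holomorphic function near $s=0$, smooth in $(y,y')$. Consequently $f(\zeta)=k(s)/\sinh s$ is holomorphic near $\zeta=1$.

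Formula (2.9) with this $f$ represents $T_pk$ for $s>0$. For odd $p$ it is visibly holomorphic near $\zeta=1$. For even $p$, fix $\zeta_1>1$ close to $1$ and write
$$\int_0^\infty \frac{f(\zeta+v)}{\sqrt v}\,dv=\sqrt{\zeta_1-\zeta}\int_0^1 f\bigl(\zeta+(\zeta_1-\zeta)v\bigr)\frac{dv}{\sqrt v}+\int_{\zeta_1}^\infty\frac{f(z)\,dz}{\sqrt{z-\zeta}} .$$
Both terms are holomorphic near $\zeta=1$, and so are their derivatives.

By the identity theorem, $\Phi(i\pi n+s)$ is a holomorphic function of $\cosh s=(-1)^nZ$ for all small $s$ with $\mathrm{Re}\,s>0$, and this function is regular at $1$. So $G^+$ is smooth near $L_n\times\{(y_0,y_0')\}$. This proves (2.7) for $G^+$.

### The other propagators

The function $G^+$ solves the Klein-Gordon equation in both arguments. So the frequency $\omega$ dual to $t$ does not vanish on $\mathrm{WF}(G^+)$. Positivity of $\sqrt H$ then gives $\omega<0$ on $\mathrm{WF}(G^+)$ and $\omega>0$ on $\mathrm{WF}(G^-)$. No singularity can therefore cancel in $G^+\pm G^-$.

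Near $t=0$ and away from the coincident point, the preceding steps show that $G^+$ is smooth and real. Thus $G^+=G^-$ there, and the step functions create no new singularities. This completes the proof of Result 2.

## 2.5 Diffraction at the conformal boundary

We call the $n$-th reflection *diffractive* if $\operatorname{supp}K_n$ is larger than $\Sigma_{\pi n}$. By Result 2 the propagators are then singular at pairs of points which are not even limits of null related pairs.

**Result 3.** *Let $n\neq0$.*

*(a) For $Y=S^q$, the $n$-th reflection is non-diffractive if and only if $\mu=0$ and $\kappa n\in\mathbb Z$. In all other cases $\operatorname{supp}K_n=S^q\times S^q$.*

*(b) If $Y$ is real analytic and some geodesic does not have period $2\pi |n|$, then $\operatorname{supp}K_n=Y\times Y$, for every mass.*

*(c) For every smooth $Y$ and every mass, $K_n(y,y')\neq0$ whenever $\operatorname{dist}(y,y')>\pi|n|$.*

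Galkowski and Wunsch [14] deduced periodicity of the geodesics of an analytic $Y$ from the vanishing of such a kernel everywhere off $\Sigma_\pi$. Part (b) needs vanishing only on some open set. It is proved in Appendix B.1.

### Spheres

If $\mu=0$ and $\kappa n\in\mathbb Z$, then $e^{-i\pi n\nu_l}=e^{-i\pi\kappa n\beta}(-1)^{\kappa nl}$. So $K_n$ is a phase times the kernel of the identity or of the antipodal map. Its support is $\Sigma_{\pi n}$.

For the other cases put $c=\cos\theta$ and $c_0=\cos\pi\kappa n$. The curve
$$\mathcal C=\{\cosh\kappa(i\pi n+u):u\ge0\}$$
runs from $c_0$ to infinity. It meets $[-1,1]$ only at $c_0$, and its complement is connected.

For $c\neq c_0$, the kernel $K_n$ is given by (2.6) at $\sigma=i\pi n$. This expression is holomorphic in $c\in\mathbb C\setminus\mathcal C$, when the branch in (2.5) is fixed by continuity from $u=\infty$. If $K_n$ vanished on an interval of angles, it would thus vanish for all $c\neq c_0$. It suffices to show that $K_n$ is unbounded as $c\to c_0$.

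*Case $\kappa n\notin\mathbb Z$.* The first term of (2.6) has modulus equal to a nonzero constant times $|c-c_0|^{-\beta-1}$. For real $c$ near $c_0$ and small $u$,
$$|\cosh\kappa(i\pi n+u)-c|\ \ge\ \mathrm{const}\,(u+|c-c_0|).$$
So the integral in (2.6) is $o(|c-c_0|^{-\beta-1})$, and $K_n$ is unbounded.

*Case $\kappa n\in\mathbb Z$ and $\mu\neq0$.* The first term vanishes. Up to a constant phase, $h_0(i\pi n+u,\theta)$ equals the positive function $h_0(u,\theta')$, where $\cos\theta'=c_0c$. As $c\to c_0$ we have $\theta'\to0$, and $h_0(u,0)\sim\mathrm{const}\cdot u^{-q}$ is not integrable at $0$.

Since $\mathcal J(0)=1/2$, the real part of the Bessel factor is at least $1/4$ on some interval $[0,\delta]$. By Fatou's lemma the integral over $[0,\delta]$ is unbounded, while the rest stays bounded. This proves (a).

### Distant points

Let $E_u>0$ be the kernel of $e^{-u\hat\nu^2}$ and let $d=\operatorname{dist}(y,y')$. For $\sigma>0$ the subordination formula reads
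$$h(\sigma;y,y')=\frac{\sigma}{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-\sigma^2/4u}E_u(y,y')\,du .$$
The kernel $E_u$ is bounded for $u\ge1$. For $u\le 1$ and every $\delta>0$ it is $O(u^{-q/2}e^{-d^2/((4+\delta)u)})$. So the integral is holomorphic for $\mathrm{Re}\,\sigma^2>-d^2$. At $\sigma=i\pi n$ its integrand is positive, which proves (c).

### Supergravity backgrounds

For the massless field, (1.1) gives $\mu=0$ on each of the three maximally supersymmetric AdS × S backgrounds.

| Background | $\kappa$ | $m=0$ | $m\neq0$ |
|---|---|---|---|
| AdS$_5\times S^5$ | $1$ | no diffraction | every reflection diffracts |
| AdS$_7\times S^4$ | $2$ | no diffraction | every reflection diffracts |
| AdS$_4\times S^7$ | $1/2$ | exactly the odd reflections diffract | every reflection diffracts |

For the massless field on AdS$_4\times S^7$, formula (2.5) gives the amplitude
$$K_1=\frac{3i}{1024\,\pi^4\cos^4\theta},\qquad \theta\ne\frac\pi2 .$$

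Einstein metrics are analytic [23]. By the Bott-Samelson theorem [22, Ch. 7], no metric on $S^2\times S^3$ has a periodic geodesic flow. So (b) shows that on AdS$_5\times T^{1,1}$, and on the backgrounds of [10], every reflection diffracts over the whole internal space.

## 2.6 Existence of closed forms

A function is *differentially algebraic* if it and finitely many of its derivatives satisfy a nontrivial polynomial equation. It makes no difference whether the coefficients are constants or polynomials in the variable.

This class contains the elementary, Bessel, Legendre, elliptic and generalized hypergeometric functions of their argument. It is closed under field operations, composition, differentiation and the taking of primitives. In particular we may use $\sigma$, $Z$ or the chordal distance as the variable.

**Result 4.** *Let $Y=S^q$ and fix any $\theta\in[0,\pi]$. The function $Z\mapsto\Phi$ on $Z>1$ is differentially algebraic if and only if*
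$$\mu=0\quad\text{and}\quad(\,p\text{ is odd}\ \text{ or }\ \kappa\in\mathbb Q\,).$$

At fixed $\kappa$ and $\mu$, raising $p$ by two differentiates $\Phi$ with respect to $Z$. We may therefore take $p=2$ or $p=3$ when convenient. We write $\partial=d/dZ$.

### The solvable cases

For $\mu=0$ and odd $p$, the function $\Phi$ is elementary by (2.2) and (2.5).

Let $\mu=0$, $p=2$ and $\kappa\in\mathbb Q$. Then $f(Z)=h_0(\sigma,\theta)/\sinh\sigma$ is algebraic in $Z$, and $\Phi$ is a constant multiple of
$$If(Z)=\int_0^\infty f(Z+v)\,v^{-1/2}\,dv .$$
Since $f^{(j)}=O(Z^{-1-j})$, differentiation under the integral and integration by parts give
$$I\partial=\partial I,\qquad I\,Z\partial=(Z\partial-\tfrac12)\,I .$$

An algebraic function is annihilated by a nonzero linear differential operator with polynomial coefficients. After multiplication from the left by a power of $\partial$, this operator has the form $\sum_{j\ge0}r_j(Z\partial)\,\partial^j$ with polynomials $r_j$. Hence $\sum_jr_j(Z\partial-\frac12)\,\partial^j\Phi=0$, which is a nontrivial linear differential equation.

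### A criterion for differential transcendence

Let $\mathcal R\supset\mathbb C$ be an integral domain with commuting pairs of $\mathbb C$-linear derivations $(\partial,\delta_i)$, $i=1,2,\dots$, and let $F\in\mathcal R$.

**Lemma.** *If all Wronskians of $\delta_1F,\dots,\delta_rF$, $r\geq1$, are nonzero, then $F$ satisfies no nontrivial polynomial equation $R(F,\partial F,\dots,\partial^rF)=0$ with constant coefficients.*

*Proof.* Choose such a polynomial $R(X_0,\dots,X_r)$ of least total degree. Applying $\delta_i$ gives
$$\sum_{k=0}^r\frac{\partial R}{\partial X_k}(F,\dots,\partial^rF)\;\partial^k\delta_iF=0,\qquad i=1,\dots,r+1 .$$
The determinant of this system is a nonzero Wronskian. So all $\partial R/\partial X_k$ vanish at $(F,\dots,\partial^rF)$. One of them is a nonzero polynomial of smaller degree, a contradiction. ∎

Let $\mathcal I=\{l:\Pi_l(\theta)\neq0\}$. Consecutive Gegenbauer polynomials, or Chebyshev polynomials if $q=1$, have no common zero. So $\mathcal I$ contains at least one of any two consecutive nonnegative integers.

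By (2.1) and (2.4),
$$\Phi=\sum_{l\in\mathcal I}\Pi_l(\theta)\,w(\sigma,\nu_l)$$
is an absolutely convergent series $\sum_\lambda a_\lambda Z^{-\lambda}$, with finitely many exponents below any bound. The coefficients of such series are unique. So a differential equation for $\Phi$ holds also in the integral domain of formal series of this type.

### The case $\mu\neq0$

We follow the idea of Ostrowski's theorem on Dirichlet series [16]. Appendix B.2 shows that the numbers $\nu_l$ with $l\in\mathcal I$ span an infinite-dimensional space over $\mathbb Q$.

Hence there are indices $l_1<l_2<\dots$ in $\mathcal I$ and $\mathbb Q$-linear maps $\chi_i:\mathbb R\to\mathbb Q$ with
$$\chi_i(1)=0,\qquad \chi_i(\nu_{l_i})=1,\qquad \chi_i(\nu_l)=0\ \text{ for } l\in\mathcal I,\ l<l_i .$$
The rule $\delta_iZ^{-\lambda}=\chi_i(\lambda)Z^{-\lambda}$ defines a derivation of formal series. It commutes with $\partial$ because $\chi_i(1)=0$.

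The series $\delta_i\Phi$ begins with a nonzero multiple of $Z^{-\alpha-\nu_{l_i}}$. These exponents are distinct, so the leading coefficient of each Wronskian is a nonzero multiple of a Vandermonde determinant. By the Lemma, $\Phi$ is not differentially algebraic.

### The case $\mu=0$, $p$ even, $\kappa$ irrational

Take $p=2$. If $q=1$ we drop the term $l=0$ from $\Phi$ and from $\mathcal I$, since that term is differentially algebraic. Then all $\nu_l=\kappa(l+\beta)$ are positive and irrational.

Put $Q_l^\pm=Q_{\pm\nu_l-1/2}(Z)$. Let $\mathcal K$ be the field generated over $\mathbb C(Z)$ by these functions and their derivatives. Appendix B.3 constructs, for each $l\in\mathcal I$, a derivation $\delta_l$ of $\mathcal K$ which commutes with $\partial$ and satisfies
$$\delta_lQ_l^+=Q_l^-,\qquad \delta_lQ_{l'}^+=0\quad(l'\neq l). \tag{2.10}$$
With a formal variable $X$, define
$$F=\frac1{2\pi}\sum_{l\in\mathcal I}\Pi_l(\theta)\,Q_l^+\,X^{2l+q-1}\in\mathcal K[[X]],$$
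and let $\partial$ and $\delta_l$ act on the coefficients.

Suppose $R(\Phi,\partial\Phi,\dots)=0$. The coefficient of $X^M$ in $R(F,\partial F,\dots)$ contains only powers $Z^{-\lambda}$ with $\lambda\in\kappa M/2+\frac12\mathbb Z$. These sets of exponents are disjoint for different $M$, because $\kappa$ is irrational. The sum of all the coefficients is the series of $R(\Phi,\partial\Phi,\dots)$, which vanishes. So each coefficient vanishes, and $R(F,\partial F,\dots)=0$.

On the other hand, $\delta_lF$ is a nonzero multiple of $X^{2l+q-1}Q_l^-$. The functions $Q_l^-$ begin with distinct powers of $Z$, so all Wronskians are nonzero. This contradicts the Lemma and completes the proof of Result 4.

# 3 Summary and Conclusions

The configuration space construction of [1, 2] extends from AdS$_p$ to every product AdS$_p\times Y$. For spheres it gives an integral formula for all masses, dimensions and radii, which solves the problem of generic mass left open in [1, 6].

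The singular support consists of the null geodesic relation and the sets $L_n\times\operatorname{supp}K_n$. For spheres, the singularities on the $n$-th reflected cone cover the whole sphere unless $\mu=0$ and $\kappa n\in\mathbb Z$. The undisturbed reflection of the massless field on AdS$_5\times S^5$ is thus exceptional, and any mass destroys it.

The integral formula cannot be replaced by a closed one. For $\mu\neq0$, and for even $p$ with irrational $\kappa$, the propagator satisfies no algebraic differential equation in the AdS distance, at any fixed angle.

We have treated scalar fields with the Friedrichs boundary condition only. Result 2 holds for all $Y$. Beyond Result 3(c), however, we have not determined $\operatorname{supp}K_n$ for non-analytic $Y$, or for analytic $Y$ with periodic geodesic flow other than round spheres.

# Appendix A: Special functions and quoted theorems

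## A.1 Legendre and Bessel functions

For $\sigma>0$ and $\nu\geq0$,
$$Q_{\nu-1/2}(\cosh\sigma)=\int_\sigma^\infty\frac{e^{-\nu s}\,ds}{\sqrt{2\cosh s-2\cosh\sigma}} . \tag{A.1}$$

For $2\nu\notin\mathbb Z$,
$$P_{\nu-1/2}=\frac{\cot\pi\nu}{\pi}\bigl(Q_{-\nu-1/2}-Q_{\nu-1/2}\bigr), \tag{A.2}$$
and $Q_{\pm\nu-1/2}+\frac12P_{\nu-1/2}\ln(Z-1)$ is holomorphic at $Z=1$.

For $\sigma>0$, real $\mu^2$ and $\lambda>|\mathrm{Im}\,\mu|$, the tables in [17, §29.3] give
$$e^{-\sigma\sqrt{\lambda^2+\mu^2}}=e^{-\sigma\lambda}-\mu^2\sigma\int_0^\infty\mathcal J\bigl(\mu^2u(u+2\sigma)\bigr)\,e^{-\lambda(\sigma+u)}\,du . \tag{A.3}$$
By the bound stated after (2.6), the formula extends to $\lambda=|\mathrm{Im}\,\mu|$ and to $\mathrm{Re}\,\sigma>0$.

## A.2 Quoted theorems

**(T1)** [18] Let $a(\tau,\lambda)$ be a classical elliptic symbol in $\lambda$, smooth in $\tau$. Then $e^{-i\tau\hat\nu}a(\tau,\hat\nu)$ is an elliptic Fourier integral operator associated with the geodesic flow. The singular support of its kernel is exactly $\{(y,y')\in\Sigma_\tau\}$, both jointly in $(\tau,y,y')$ and for each fixed $\tau$.

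**(T2)** [19] Let $u$ solve a homogeneous linear differential equation with analytic coefficients and real principal symbol. Then $\mathrm{WF}_A(u)$ lies in the characteristic set. It is invariant under the bicharacteristic flow wherever the characteristics are simple.

**(T3)** [19, Theorem 8.5.6 of the book] Let $\psi$ be real valued and analytic. If its restriction to $\operatorname{supp}u$ has a local maximum at $z_0$ and $d\psi(z_0)\ne0$, then both $(z_0,\pm d\psi(z_0))$ lie in $\mathrm{WF}_A(u)$.

**(T4)** [20] Let $C$ be a finite set of nonzero elements in a finitely generated field of characteristic zero. For infinitely many primes $\ell$, the field embeds in $\mathbb Q_\ell$ so that all elements of $C$ become units.

**(T5)** [21] The differential Galois group of a linear system over $\mathbb C(Z)$ is a linear algebraic group containing the monodromy. Its Lie algebra acts on the field generated by the solutions, by $\mathbb C(Z)$-linear derivations commuting with $\partial$.

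# Appendix B: Computations

## B.1 Proof of Result 3(b)

Put $T=\pi n$ and let $\gamma_T$ be the homogeneous geodesic flow on $T^*Y\setminus0$. We first recall why
$$\mathrm{WF}_A(K_n)\subset\Lambda=\{(\gamma_T\rho,-\rho):\rho\in T^*Y\setminus0\}. \tag{B.1}$$

The kernel $U(\tau)$ of $e^{-i\tau\hat\nu}$ is annihilated by $\partial_\tau^2+\hat\nu^2$ acting in $y$, and also in $y'$. Let $\omega,\eta,\eta'$ be dual to $\tau,y,y'$. By (T2), $|\omega|=|\eta|=|\eta'|\ne0$ on $\mathrm{WF}_A(U)$, and this set is invariant under both bicharacteristic flows.

Since $\hat\nu\ge0$, we have $\omega<0$ on $\mathrm{WF}_A(U)$, while $U(-\tau)$ has $\omega>0$. The sum $U(\tau)+U(-\tau)$ vanishes near $\tau=0$, $y\ne y'$, by finite propagation speed. So at $\tau=0$ the set $\mathrm{WF}_A(U)$ lies over the diagonal.

Take a point of $\mathrm{WF}_A(U)$ with $\tau=T$. Let $e$ and $e'$ be the unit speed geodesics starting at $y$ and $y'$ in the directions $\eta$ and $\eta'$. Follow the first flow for time $-T-r$ and the second for time $r$. We arrive at $\tau=0$, so $e(-T-r)=e'(r)$ for all $r$. This means $(y,\eta)=\gamma_T(y',-\eta')$, and restriction to $\tau=T$ gives (B.1).

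The support $S$ of $K_n$ is nonempty. Suppose that its complement $O$ is nonempty too. For $z\in O$ choose a nearest point $z_0\in S$, and write $z=\exp_{z_0}\xi$ along a minimizing geodesic of $Y\times Y$.

Apply (T3) to $\psi=-\operatorname{dist}(z_1,\cdot)^2$, where $z_1$ lies on this geodesic close to $z_0$. Identifying vectors with covectors, we find that both $(z_0,\pm\xi)$ lie in $\Lambda$. Hence
$$O\subset\exp\bigl(\Lambda\cap(-\Lambda)\bigr).$$

The point $(\gamma_T\rho,-\rho)$ lies in $-\Lambda$ exactly when $\gamma_T(-\rho)=-\gamma_T\rho$, that is, when $\gamma_{2T}\rho=\rho$. By assumption this analytic condition does not hold identically. For $q\ge2$ the manifold $T^*Y\setminus0$ is connected, so the condition defines a set of measure zero. For $q=1$ it defines the empty set.

Now $\exp:\Lambda\to Y\times Y$ is a smooth map between manifolds of dimension $2q$. It maps null sets to null sets. So the open set $O$ has measure zero, a contradiction.

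## B.2 The Kaluza-Klein spectrum for $\mu\neq0$

We have
$$\nu_l^2=\kappa^2(l-a)(l-b),\qquad a,b=-\beta\pm i\mu/\kappa,\qquad a\neq b .$$
Suppose that the $\nu_l$ with $l\in\mathcal I$ span a finite-dimensional space over $\mathbb Q$. Then they lie in a finitely generated field $k\subset\mathbb C$, which we may take to contain $\kappa$, $a$ and $b$.

By (T4) there are embeddings of $k$ into $\mathbb Q_{\ell_1}$ and $\mathbb Q_{\ell_2}$, with $\ell_1\ne\ell_2$, under which $\kappa$ and $a-b$ are units and $a$ is an integer. By the Chinese remainder theorem there is a positive integer $l$ with
$$l\equiv a+\ell_1\pmod{\ell_1^2},\qquad l+1\equiv a+\ell_2\pmod{\ell_2^2},$$
where $a$ is read in the respective embedding.

In $\mathbb Q_{\ell_1}$ the factor $l-a$ has valuation one and $l-b$ is a unit. So $\nu_l^2$ has valuation one and is not a square in $k$. In the same way $\nu_{l+1}^2$ is not a square in $k$. But one of $l$ and $l+1$ belongs to $\mathcal I$, a contradiction.

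## B.3 Construction of the derivations (2.10)

The argument is of the type introduced by Kolchin [24]. Fix a finite set of indices in $\mathcal I$. Let $\mathfrak g$ be the Lie algebra of the differential Galois group of the direct sum of the corresponding Legendre equations. It consists of block diagonal matrices, with one $2\times2$ block in the basis $Q_l^+,Q_l^-$ for each $l$.

By Appendix A.1, the monodromy around $Z=1$ is $1+N$, where
$$NQ_l^\pm=-i\cot(\pi\nu_l)\,(Q_l^--Q_l^+),\qquad N^2=0 .$$
An algebraic group containing all the powers $1+kN$ has $N$ in its Lie algebra. So $N\in\mathfrak g$ by (T5). Since $\nu_l$ is irrational, both off-diagonal entries of every block of $N$ are nonzero.

The monodromy $M$ along a large circle multiplies $Q_l^\pm$ by $-e^{\mp2\pi i\nu_l}$. Conjugation by $M$ preserves $\mathfrak g$. It fixes the diagonal entries and multiplies the two off-diagonal entries of block $l$ by $e^{\pm4\pi i\nu_l}$.

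The $\nu_l$ are distinct positive rational multiples of the irrational number $\kappa$. So the numbers $e^{\pm4\pi i\nu_l}$ are pairwise distinct and different from $1$. An invariant subspace contains all eigencomponents of its elements. Hence $\mathfrak g$ contains each off-diagonal matrix unit of each block separately.

In particular, $\mathfrak g$ contains the map which sends $Q_l^+$ to $Q_l^-$ and annihilates all other basis elements. By (T5) this map is a derivation commuting with $\partial$. It is determined by its values on the generators, so the derivations for different finite sets of indices are compatible. Together they define $\delta_l$ on $\mathcal K$.

# References

[1] M. Dohse, *Configuration space methods and time ordering for scalar propagators in (Anti and) de Sitter spacetimes*, arXiv:0706.1887.

[2] C. Dullemond, E. van Beveren, J. Math. Phys. 26 (1985) 2050.

[3] C. P. Burgess, C. A. Lütken, Phys. Lett. B 153 (1985) 137.

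[4] J. Bros, H. Epstein, U. Moschella, Commun. Math. Phys. 231 (2002) 481.

[5] J. Dereziński, C. Gaß, *Propagators in curved spacetimes from operator theory*, arXiv:2409.03279.

[6] H. Dorn, M. Salizzoni, C. Sieg, *On the propagator of a scalar field in AdS × S and in its plane wave limit*, hep-th/0307229.

[7] D. E. Díaz, H. Dorn, *Propagators and WKB-exactness in the plane wave limit of AdS × S*, hep-th/0406240.

[8] B. Eden, P. Heslop, H. Kulkarni, A. Lipstein, R. Ruzziconi, A. Yelleshpur Srikant, *Decompactification and the flat-space limit of AdS$_5\times S^5$ master correlators*, arXiv:2609.05409.

[9] S. Hernández-Cuenca, G. T. Horowitz, *Bulk reconstruction of metrics with a compact space asymptotically*, arXiv:2003.08409.

[10] A. Enciso, N. Kamran, *Global causal propagator for the Klein-Gordon equation on a class of supersymmetric AdS backgrounds*, arXiv:1001.2200.

[11] A. Vasy, Anal. PDE 5 (2012) 81.

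[12] O. Gannot, M. Wrochna, *Propagation of singularities on AdS spacetimes for general boundary conditions and the holographic Hadamard condition*, arXiv:1812.06564.

[13] J. Cheeger, M. Taylor, Comm. Pure Appl. Math. 35 (1982) 275 and 487.

[14] J. Galkowski, J. Wunsch, *On non-diffractive cones*, arXiv:1807.05043.

[15] R. Camporesi, Phys. Rep. 196 (1990) 1.

[16] A. Ostrowski, Math. Z. 8 (1920) 241; English translation in arXiv:2211.02088.

[17] M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, Dover, 1965.

[18] J. J. Duistermaat, V. Guillemin, Invent. Math. 29 (1975) 39; M. Taylor, *Pseudodifferential Operators*, Princeton, 1981, Ch. XII.

[19] L. Hörmander, Comm. Pure Appl. Math. 24 (1971) 671; *The Analysis of Linear Partial Differential Operators I*, Springer, Ch. 8.

[20] J. W. S. Cassels, *An embedding theorem for fields*, Bull. Austral. Math. Soc. 14 (1976) 193.

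[21] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003, Chs. 1 and 5.

[22] A. L. Besse, *Manifolds all of whose Geodesics are Closed*, Springer, 1978.

[23] D. DeTurck, J. Kazdan, Ann. Sci. École Norm. Sup. 14 (1981) 249.

[24] E. R. Kolchin, Amer. J. Math. 90 (1968) 1151.
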